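\documentclass[11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\lst}{lst}
\DeclareMathOperator{\states}{states}
\DeclareMathOperator{\intstates}{intstates}
\DeclareMathOperator{\Pref}{Pref}
\DeclareMathOperator{\Suff}{Suff}
\DeclareMathOperator{\nestb}{Nest_B}
\newcommand{\K}{\mathcal{K}}
\newcommand{\FragB}{\mathsf{A\overline{A}B\overline{B}\overline{E}}}
\newcommand{\FragE}{\mathsf{A\overline{A}E\overline{B}\overline{E}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}

\begin{frontmatter}
\title{Track Representatives for Halpern and Shoham's\\ Interval Temporal Logic via Descending Sequences}
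\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In interval-based model checking, formulas are evaluated over the finite paths (tracks) of a Kripke structure. Molinari, Montanari, and Peron proved that, for the fragment $\FragB$ of Halpern and Shoham's logic, every track has an equivalent representative of exponentially bounded length, and deduced that model checking is in EXPSPACE.

We give a short, self-contained proof of their theorem. It uses one rule for deleting a factor from a track, and Pascal's identity to show that the rule applies to every long track. For a structure with $n$ states and formulas of B-nesting depth $k$, it yields representatives of length at most $\binom{n+k+2}{n}$. This improves both of the original bounds, the one polynomial in $n$ and the one polynomial in $k$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Model checking asks whether a finite-state system meets a specification written in a temporal logic. When the specification concerns stretches of a computation rather than single states, a natural language is Halpern and Shoham's logic HS~\cite{HS91}, whose modalities correspond to Allen's relations between intervals~\cite{All83}. The intervals of a Kripke structure are its finite paths, called tracks. There are infinitely many of them, so a decision procedure needs a reason to disregard the long ones.

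For the fragment $\FragB$ (\emph{meets}, \emph{met-by}, \emph{started-by}, \emph{starts}, and \emph{finishes}), the reason is the small model theorem of Molinari, Montanari, and Peron~\cite[Theorem~31]{MMP18}. It says that every track of a structure with $n$ states has the same \emph{$B_k$-descriptor} as some track of length at most
\[
\tau(n,k)=\min\bigl\{1+(1+n)^{2k+4}+n,\ \ 1+(k+3)^{n^2+1}+n\bigr\}.
\]
The two tracks then satisfy the same formulas with at most $k$ nested $\langle B\rangle$ modalities, and membership of model checking in EXPSPACE follows. The second term of $\tau$ keeps the bound singly exponential when formulas are written succinctly, so that $k$ itself may be exponential. This paper gives a simpler proof of these results.

\paragraph{Related work}
Descriptors are used in~\cite{MMMPP16} to decide model checking for full HS. The proof in~\cite{MMP18} groups the descriptor elements of the prefixes of a track into clusters and defines a hierarchy of indistinguishability relations on them. It then scans each cluster with $k+3$ arrays, and a seven-case analysis shows that the configurations of the scan decrease lexicographically.

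Bozzelli, Molinari, Montanari, Peron, and Sala~\cite{BMMPS16,BMMPS19} found a simpler route to EXPSPACE membership. They show that prefix bisimilarity is compatible with concatenation, define a recursive sampling of the positions of a track, and contract between consecutive sampled positions. The resulting bound has the form $n^{O(k)}$. In~\cite{BMMP17}, the method is extended to labellings by regular expressions, and the complexity is lowered to $\mathrm{AEXP_{pol}}$ (exponential time with polynomially many alternations). Bozzelli, Montanari, and Peron~\cite{BMP21} study the length of shortest representatives for several kinds of descriptors, with exponential upper and lower bounds for two of them. To our knowledge, a bound polynomial in $k$ has so far been obtained only by the scan argument.

Our tools come from the theory of piecewise testable languages. Factorizations with decreasing alphabets are due to Simon~\cite[Lemma~3]{Sim75} (see also~\cite{KS19}), who used them to determine when $u$ and $uv$ have the same short subwords. They are also used in the study of $\mathcal R$-trivial monoids~\cite{BF80}. Through Simon's lemma, Lemma~\ref{lem:pascal} below is a reformulation of a bound of Masopust and Thomazo~\cite{MT15}, found independently by Kl\'ima, Kunc, and Pol\'ak. Pumping arguments similar to ours are familiar for linear temporal logic with the single operator ``eventually''~\cite{Boj20}. We prove everything we use.

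\paragraph{Main contributions}
We prove the small model theorem with the bound $\binom{n+k+2}{n}$, which is smaller than $\tau(n,k)$. The proof has two steps.
\begin{itemize}
\item \emph{A deletion rule.} Suppose that a loop of a track is preceded by $k+1$ consecutive blocks whose sets of states decrease and contain the states of the loop. Then the loop can be deleted without changing the $B_k$-descriptor or the truth of formulas of B-nesting depth at most $k$.
\item \emph{The rule applies to every long track.} This follows by cutting the track in two according to Pascal's identity.
\end{itemize}
The rule looks only at a factor of the track, so it remains applicable when the track is extended on either side. Hence no concatenation lemma for descriptors or bisimilarity is needed. Nor do we sample positions or count descriptors, and both terms of $\tau$ come from the same induction. The hardness results of~\cite{MMP18} and its results on the universal fragment are separate from this theorem, and we do not revisit them.

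\paragraph{Organization of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:descr} recall the definitions. Section~\ref{sec:contr} introduces the deletion rule and proves it sound. Section~\ref{sec:repr} bounds the length of representatives and derives the model checking procedure.

\section{Preliminaries}\label{sec:prelim}

\subsection{The interval temporal logic HS}

Over a finite set $\mathit{AP}$ of proposition letters, HS formulas are generated by
\[
\psi::=p\mid\neg\psi\mid\psi\wedge\psi\mid\langle X\rangle\psi,
\qquad p\in\mathit{AP},\quad X\in\{A,\overline A,B,\overline B,E,\overline E\}.
\]
The remaining Allen modalities are definable from these. The fragment $\FragB$ omits $\langle E\rangle$, and the fragment $\FragE$ omits $\langle B\rangle$. Unless stated otherwise, ``formula'' means $\FragB$ formula.

\subsection{Kripke structures and tracks}

A \emph{finite Kripke structure} $\K=(\mathit{AP},W,\delta,\mu,w_0)$ consists of a finite set $W$ of states, a left-total relation $\delta\subseteq W\times W$, a labelling $\mu:W\to2^{\mathit{AP}}$, and an initial state $w_0$. We fix $\K$ throughout.

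Words are finite sequences of states. For a nonempty word $u$, we write $\fst(u)$ and $\lst(u)$ for its first and last states, $\states(u)$ for the set of states occurring in it, and $\intstates(u)$ for the set of states occurring at positions other than the first and the last. A word counts as a prefix of itself unless we say \emph{proper}.

A \emph{track} is a word $\rho$ of length at least $2$ in which any two consecutive states are related by $\delta$. It is \emph{initial} if $\fst(\rho)=w_0$. The sets $\Pref(\rho)$ and $\Suff(\rho)$ consist of its proper prefixes and proper suffixes of length at least $2$. With $\nu$ ranging over tracks, let
\begin{align*}
R_A(\rho)&=\{\nu\mid\fst(\nu)=\lst(\rho)\}, & R_{\overline A}(\rho)&=\{\nu\mid\lst(\nu)=\fst(\rho)\},\\
R_B(\rho)&=\Pref(\rho), & R_{\overline B}(\rho)&=\{\nu\mid\rho\in\Pref(\nu)\},\\
R_E(\rho)&=\Suff(\rho), & R_{\overline E}(\rho)&=\{\nu\mid\rho\in\Suff(\nu)\}.
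\end{align*}

\begin{definition}[\cite{MMMPP16,MMP18}]
Satisfaction over a track $\rho$ is defined by the usual Boolean clauses and the following ones:
\begin{itemize}
\item $\K,\rho\models p$ if $p\in\mu(w)$ for all $w\in\states(\rho)$ (the homogeneity assumption);
\item $\K,\rho\models\langle X\rangle\varphi$ if $\K,\nu\models\varphi$ for some $\nu\in R_X(\rho)$.
\end{itemize}
The \emph{model checking problem} is to decide, given $\K$ and $\psi$, whether every initial track satisfies $\psi$. In that case we write $\K\models\psi$.
\end{definition}

\section{The $B_k$-descriptor of a track}\label{sec:descr}

The \emph{B-nesting depth} $\nestb(\psi)$ is the largest number of $\langle B\rangle$ modalities on a branch of the syntax tree of $\psi$. A descriptor records information about the prefixes of a track down to a given depth.

\begin{definition}[\cite{MMMPP16,MMP18}]
The \emph{descriptor element} of a track $\rho$ is
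$d(\rho)=(\fst(\rho),\intstates(\rho),\lst(\rho))$. Its \emph{$B_k$-descriptor} $D_k(\rho)$ is given by
\[
D_0(\rho)=d(\rho),\qquad
D_k(\rho)=\bigl(d(\rho),\{D_{k-1}(\nu)\mid\nu\in\Pref(\rho)\}\bigr)\quad\text{for }k\ge1.
\]
\end{definition}

In~\cite{MMP18}, $D_k(\rho)$ is presented as a labelled tree, taken up to isomorphism, in which no two sibling subtrees are isomorphic. That is the same object: the root is labelled by $d(\rho)$, and its subtrees are the members of the displayed set.

\section{Descending sequences and contractions}\label{sec:contr}

\begin{definition}\label{def:contr}
A sequence $(x_0,\dots,x_m)$ of nonempty words is \emph{descending} if
\[
\states(x_0)\supseteq\states(x_1)\supseteq\dots\supseteq\states(x_m).
\]
For $k\ge0$, a word $\rho$ \emph{$k$-contracts} to a word $\rho'$, written $\rho\to_k\rho'$, if
\[
\rho=\alpha\,x_0\cdots x_k\,y\,\beta
\qquad\text{and}\qquad
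\rho'=\alpha\,x_0\cdots x_k\,\beta,
\]
where $\alpha$ and $\beta$ are nonempty, $(x_0,\dots,x_k,y)$ is descending, and $\fst(y)=\fst(\beta)$.
\end{definition}

Two properties of a contraction $\rho\to_k\rho'$ can be read off the definition.
\begin{itemize}
\item[(C1)] If $\rho$ is a track, then $\rho'$ is a shorter track and $d(\rho')=d(\rho)$. Indeed, the step from $x_k$ into $\beta$ is the old step from $x_k$ into $y$. The endpoints lie in $\alpha$ and $\beta$, and every state of $y$ still occurs internally, in $x_k$.
\item[(C2)] For all words $\eta$ and $\theta$, we have $\eta\rho\theta\to_k\eta\rho'\theta$. It suffices to enlarge $\alpha$ and $\beta$.
\end{itemize}

The next lemma is the key step. It produces a contraction from a descending sequence at the cost of one block.

\begin{lemma}\label{lem:cut}
Let $k\ge0$, let $(x_0,\dots,x_{k+2})$ be descending, let $\alpha$ be a nonempty word, and let $z$ be a nonempty prefix of $x_{k+2}$. Then $\alpha x_0\cdots x_{k+1}z$ $k$-contracts to a prefix of $\alpha x_0\cdots x_{k+1}$.
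\end{lemma}

\begin{proof}
Write $z=z'v$, where $v$ is a state. Since $v$ occurs in $x_{k+1}$, we can write $x_{k+1}=x'vx''$. The word $x_kx'$ has the same set of states as $x_k$, and this set contains the states of $vx''z'$. Hence $(x_0,\dots,x_{k-1},\,x_kx',\,vx''z')$ is descending, and
\[
\alpha x_0\cdots x_{k+1}z
=\alpha\,x_0\cdots x_{k-1}\,(x_kx')\,(vx''z')\,v
\ \to_k\ \alpha\,x_0\cdots x_{k-1}\,(x_kx')\,v.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:match}
Let $\rho\to_k\rho'$ be tracks, with $k\ge1$. Say that $\nu\in\Pref(\rho)$ and $\nu'\in\Pref(\rho')$ \emph{match} if $\nu=\nu'$ or $\nu\to_{k-1}\nu'$. Then every member of either set matches some member of the other.
\end{lemma}

\begin{proof}
In the notation of Definition~\ref{def:contr}, put $\gamma=\alpha x_0\cdots x_k$, so that $\rho=\gamma y\beta$ and $\rho'=\gamma\beta$. The members of $\Pref(\rho)$ are of three kinds.
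\begin{enumerate}
\item A prefix of $\gamma$ also belongs to $\Pref(\rho')$, and it matches itself.
\item A word $\gamma y\beta'$, with $\beta'$ a nonempty proper prefix of $\beta$, matches $\gamma\beta'$: regard $x_0$ as part of $\alpha$.
\item A word $\gamma z$, with $z$ a nonempty prefix of $y$, matches a prefix of $\gamma$. This is Lemma~\ref{lem:cut} for $k-1$ and the sequence $(x_0,\dots,x_k,y)$.
\end{enumerate}
Every member of $\Pref(\rho')$ appears in case 1 or case 2.
\end{proof}

\begin{example}
Over a complete graph on the states $a,b,c$, we have
\[
a\,(abc)\,(ba)\,(ab)\,ac\ \to_1\ a\,(abc)\,(ba)\,ac.
\]
The prefix $a\,(abc)\,(ba)\,(ab)$ ends in the deleted block. Regrouping it gives $a\,(abc)\,(baa)\,b\to_0a\,(abc)\,b$, and the latter word is a prefix of the contracted track.
\end{example}

\begin{proposition}\label{prop:sound}
Let $\rho\to_k\rho'$ be tracks. Then $D_k(\rho)=D_k(\rho')$, and $\rho$ and $\rho'$ satisfy the same formulas $\psi$ with $\nestb(\psi)\le k$.
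\end{proposition}

\begin{proof}
The first claim is proved by induction on $k$. By (C1), $d(\rho)=d(\rho')$, which settles the case $k=0$. For $k\ge1$, matching prefixes have equal $B_{k-1}$-descriptors by the inductive hypothesis. By Lemma~\ref{lem:match}, the second components of $D_k(\rho)$ and $D_k(\rho')$ therefore coincide as well.

The second claim is proved by induction on $\psi$, for all $k$, $\rho$, and $\rho'$ at once. The Boolean cases are immediate.
\begin{itemize}
\item The truth of $p$, $\langle A\rangle\varphi$, and $\langle\overline A\rangle\varphi$ depends only on the descriptor element, so (C1) applies.
\item If $\psi=\langle B\rangle\varphi$, then $k\ge1$ and $\nestb(\varphi)\le k-1$. Matching prefixes agree on $\varphi$ by the inductive hypothesis, and Lemma~\ref{lem:match} applies.
\item Let $\psi=\langle\overline B\rangle\varphi$. For a nonempty word $\theta$, the word $\rho\theta$ is a track exactly when $\rho'\theta$ is. In that case, the two agree on $\varphi$ by (C2) and the inductive hypothesis.
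\item For $\psi=\langle\overline E\rangle\varphi$, argue in the same way with $\eta\rho$ and $\eta\rho'$.\qedhere
\end{itemize}
\end{proof}

\section{Track representatives and a model checking procedure for $\FragB$}\label{sec:repr}

We first show that a long word always contains a long descending sequence of consecutive factors.

\begin{lemma}\label{lem:pascal}
Let $n,m\ge0$, and let $u$ be a word with $|\states(u)|\le n$ and $|u|\ge\binom{n+m}{n}$. Then $u$ has a factor $x_0\cdots x_m$ with $(x_0,\dots,x_m)$ descending.
\end{lemma}

\begin{proof}
We use induction on $n+m$. The word $u$ is nonempty, so $n\ge1$. If $m=0$, take $x_0=u$. If $m\ge1$, Pascal's identity allows us to write $u=u_1u_2$ with
\[
|u_1|\ge\binom{(n-1)+m}{n-1}
\qquad\text{and}\qquad
|u_2|\ge\binom{n+(m-1)}{n}.
\]
If $u_1$ misses a state of $u$, apply the inductive hypothesis to $u_1$. Otherwise, apply it to $u_2$, obtaining $u_2=\eta\,x_1\cdots x_m\,\theta$ with $(x_1,\dots,x_m)$ descending. Then take $x_0=u_1\eta$, which contains every state of $u$.
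\end{proof}

From now on, let $n=|W|$ and
\[
N(n,k)=\binom{n+k+2}{n}.
\]
Applying $\binom{a+b}{a}=\prod_{i=1}^a\frac{b+i}{i}\le(b+1)^a$ in both ways gives
\begin{equation}\label{eq:N}
N(n,k)\le\min\bigl\{(n+1)^{k+2},\,(k+3)^n\bigr\}<\tau(n,k).
\end{equation}

\begin{proposition}\label{prop:long}
Every track $\rho$ with $|\rho|>N(n,k)$ $k$-contracts to some track.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pascal}, with $m=k+2$, to $\rho$ without its first state. This gives $\rho=\alpha x_0\cdots x_{k+2}\theta$, where $\alpha$ is nonempty and $(x_0,\dots,x_{k+2})$ is descending. By Lemma~\ref{lem:cut}, the word $\alpha x_0\cdots x_{k+2}$ has a $k$-contraction. By (C2), so does $\rho$, and the result is a track by (C1).
\end{proof}

\begin{theorem}[Small model theorem]\label{thm:main}
For every $k\ge0$ and every track $\rho$ of $\K$, there is a track $\tilde\rho$ of $\K$ with $|\tilde\rho|\le N(n,k)<\tau(n,k)$ that has the same $B_k$-descriptor as $\rho$ and satisfies the same $\FragB$ formulas of B-nesting depth at most $k$.
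\end{theorem}

\begin{proof}
Apply $k$-contractions to $\rho$ for as long as possible. Each of them shortens the track, so the process stops at some track $\tilde\rho$. Propositions~\ref{prop:sound} and~\ref{prop:long} give the claims.
\end{proof}

In~\cite{MMP18}, the representatives visited by the algorithm are the tracks in which no two prefixes have the same $B_k$-descriptor. All such tracks have length at most $N(n,k)$ too: in the proof of Proposition~\ref{prop:long}, Lemma~\ref{lem:cut} contracts one prefix of $\rho$ to another, and the two have the same descriptor by Proposition~\ref{prop:sound}.

We now turn to model checking. One bound on the length of witnesses serves all five modalities.

\begin{lemma}\label{lem:witness}
Let $\langle X\rangle\varphi$ be a formula with $\nestb(\varphi)\le k$. If $\K,\rho\models\langle X\rangle\varphi$, then $\varphi$ holds over some $\nu\in R_X(\rho)$ with $|\nu|\le|\rho|+N(n,k)$.
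\end{lemma}

\begin{proof}
Let $\nu$ be a shortest track in $R_X(\rho)$ satisfying $\varphi$, and suppose that $|\nu|>|\rho|+N(n,k)$. Then $X\ne B$. Write $\nu=\eta$ if $X\in\{A,\overline A\}$, $\nu=\rho\eta$ if $X=\overline B$, and $\nu=\eta\rho$ if $X=\overline E$. In each case $\eta$ is a track longer than $N(n,k)$, so $\eta\to_k\eta'$ for some $\eta'$ by Proposition~\ref{prop:long}. By (C1) and (C2), replacing $\eta$ with $\eta'$ $k$-contracts $\nu$ to a shorter member of $R_X(\rho)$. That track satisfies $\varphi$ by Proposition~\ref{prop:sound}, a contradiction.
\end{proof}

Algorithm~\ref{alg:mc} follows the definition of satisfaction, with every quantifier over tracks bounded accordingly.

\begin{algorithm}[ht]
\caption{\texttt{ModCheck}$(\K,\psi)$, with $N=N(|W|,\nestb(\psi))$}\label{alg:mc}
\begin{algorithmic}[1]
\State accept iff \texttt{Check}$(\psi,\rho)$ holds for all initial tracks $\rho$ with $|\rho|\le N$, where:
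\State \quad \texttt{Check}$(p,\rho)$ holds iff $p\in\mu(w)$ for all $w\in\states(\rho)$
\State \quad \texttt{Check}$(\neg\varphi,\rho)$ holds iff \texttt{Check}$(\varphi,\rho)$ does not
\State \quad \texttt{Check}$(\varphi_1\wedge\varphi_2,\rho)$ holds iff \texttt{Check}$(\varphi_1,\rho)$ and \texttt{Check}$(\varphi_2,\rho)$ both do
\State \quad \texttt{Check}$(\langle X\rangle\varphi,\rho)$ holds iff \texttt{Check}$(\varphi,\nu)$ does for some $\nu\in R_X(\rho)$ with $|\nu|\le|\rho|+N$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:mc}
Algorithm~\ref{alg:mc} decides whether $\K\models\psi$, using space polynomial in $N(|W|,\nestb(\psi))$ and in the size of the input. In particular, model checking for $\FragB$ is in EXPSPACE.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:witness} and induction on the subformulas $\varphi$ of $\psi$, \texttt{Check}$(\varphi,\rho)$ holds exactly when $\K,\rho\models\varphi$. The representative given by Theorem~\ref{thm:main} has the same first state as the original track, so it is enough to test the initial tracks of length at most $N$. This proves correctness.

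The recursion has depth at most $|\psi|$, and each level increases the length of the track by at most $N$. Each call enumerates its candidate words one at a time, reusing space. Thus at any moment we store $O(|\psi|)$ words of length at most $(|\psi|+1)N$, together with polynomial bookkeeping. Finally, $N\le2^{|W|+|\psi|+2}$.
\end{proof}

The same procedure gives the other upper bounds that~\cite{MMP18} derives from its small model theorem. The succinct encoding used there allows iterated modalities and indexed conjunctions with numbers written in binary. A succinct formula of size $s$ expands to an ordinary formula of size $2^{s^{O(1)}}$.

\begin{corollary}
Model checking for $\FragB$ is in EXPSPACE also for succinctly encoded formulas. For ordinary formulas, it is in PSPACE if either the B-nesting depth or the number of states is bounded by a constant; in particular, it is in PSPACE for $\mathsf{A\overline A\overline B\overline E}$. All the results hold for $\FragE$ as well, with $E$ in place of $B$.
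\end{corollary}

\begin{proof}
For a succinct formula of size $s$, expand it and run Algorithm~\ref{alg:mc}. Then $k\le2^{s^{O(1)}}$, and $N\le(k+3)^n$ is still singly exponential in the size of the input. If $k$ or $n$ is constant, then $N$ is polynomial by~\eqref{eq:N}.

For the last claim, reverse all tracks and the relation $\delta$. This exchanges $A$ with $\overline A$, $B$ with $E$, and $\overline B$ with $\overline E$. Our proofs never use left-totality. Contractions preserve both endpoints, so initial tracks still have initial representatives.
\end{proof}

\section{Conclusions}

The small model theorem for $\FragB$ follows from the regrouping in Lemma~\ref{lem:cut} and from Pascal's identity. The regrouping is used twice, first to show that contractions are sound and then to find one in a long track. Algorithm~\ref{alg:mc} can also be run on an alternating machine that guesses tracks instead of enumerating them. It then takes exponential time and makes $O(|\psi|)$ alternations, which recovers the $\mathrm{AEXP_{pol}}$ bound of~\cite{BMMP17} under homogeneity. The argument does not determine the exact complexity of the problem, for which~\cite{MMP18} proves PSPACE-hardness.

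\end{document}
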